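\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\p}{\mathfrak p}
\newcommand{\gn}{\mathfrak n}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\tv}{{\tilde v}}
\newcommand{\rbar}{\bar r}
\newcommand{\rhobar}{\bar\rho}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Rcr}{R^{\mathrm{cr}}}
\newcommand{\Fss}{\mathrm{F\text{-}ss}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
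\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\val}{val}

\swapnumbers
\newtheorem{ithm}{Theorem}
\newtheorem{iconj}[ithm]{Conjecture}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\title{Limits of norms and the Breuil--Schneider conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caraiani, Emerton, Gee, Geraghty, Pa\v{s}k\=unas and Shin that the Breuil--Schneider conjecture holds, with an admissible completion, for generic potentially crystalline representations on automorphic components. The norm is obtained as a limit from eigenforms modulo powers of~$p$, without a patched $\GL_n(F)$-representation and without the theory of types.
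\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Caraiani, Emerton, Gee, Geraghty, Pa\v{s}k\=unas and Shin~\cite{CEG} on the Breuil--Schneider conjecture for $\GL_n(F)$, where $F/\Q_p$ is finite and $p\nmid 2n$. They derive the theorem from their candidate for the $p$-adic local Langlands correspondence. We derive it from congruences between automorphic forms of a single weight and a single level at~$p$, together with an elementary lemma on limits of norms.

\subsection{The Breuil--Schneider conjecture}
Breuil and Schneider attach a locally algebraic representation $\BS(r)$ of $\GL_n(F)$ to each de Rham representation $r:G_F\to\GL_n(\Qpbar)$ of regular weight. The existence half of \cite[Conjecture 4.3]{BS} reads as follows.

\begin{iconj}
For every such $r$, there is a $\GL_n(F)$-invariant norm on $\BS(r)$.
\end{iconj}

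The other half is a theorem of Hu~\cite{Hu}. The existence half was proved in~\cite{BS} for supercuspidal representations, and by Sorensen~\cite{Sor13} whenever $\WD(r)$ is indecomposable. When $r$ comes from an automorphic form, completed cohomology supplies a norm \cite{Eme,Sor15}, but this reaches only countably many~$r$. The idea of~\cite{CEG} is to use Taylor--Wiles--Kisin patching to pass from one automorphic point to the entire component of a local deformation space containing it. Such components are called \emph{automorphic}; see Definition~\ref{def:aut}. We reprove the resulting theorem, \cite[Theorem 5.3]{CEG}.

\begin{ithm}[Theorem~\ref{thm:main} and Proposition~\ref{prop:compare}]\label{ithm:main}
Let $p\nmid 2n$, and let $r:G_F\to\GL_n(\Qpbar)$ be a generic potentially crystalline representation of regular weight which lies on an automorphic component. Then $\BS(r)$ has a nonzero admissible unitary Banach completion.
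\end{ithm}

The unconditional cases in~\cite{CEG} then follow from known automorphy theorems, in the same way as there.

\begin{ithm}[Corollary~\ref{cor:cases}]
Let $p>2$, and let $r$ be generic and de Rham of regular weight. Then $\BS(r)$ has a nonzero admissible unitary Banach completion in each of the following cases:
\begin{enumerate}
\item $p\nmid n$ and $r$ is potentially diagonalisable;
\item $n=2$ and $r$ is potentially Barsotti--Tate;
\item $n\neq p$, $F/\Q_p$ is unramified, and $r$ is crystalline, with the Hodge--Tate weights for each embedding lying in an interval of length $p-1$.
\end{enumerate}
\end{ithm}

\subsection{The construction of the norm}
Let $\varpi$ be a uniformiser of the coefficient field. Ordinary patching shows that for each~$k$ there is an eigenform $f_k$ modulo $\varpi^k$ whose Galois representation restricts to $r$ modulo~$\varpi^k$. Its weight and its level at $p$ do not depend on~$k$. The right translates of the coordinates of $f_k$ span a $\GL_n(F)$-module $C_k$ killed by $\varpi^k$, which is a quotient of one fixed compactly induced representation. We measure a vector of the latter by the order of its image in $C_k$, and let $k$ tend to infinity. The limit is a nonzero invariant seminorm.

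Two observations finish the proof. First, the diamond operators act on $C_k$ by a character of a $p$-group, so they act trivially on $C_k[\varpi]$. The size of $C_k[\varpi]$ is therefore bounded in terms of the rank of the Taylor--Wiles modules, and this makes the completion admissible. Second, traces of elements of the Weil group are regular functions on both the Bernstein variety and the generic fibre of the deformation space. They determine the cuspidal support of the representation that carries the seminorm. When $r$ is generic and potentially crystalline, only one irreducible representation has that support.

\subsection{The relationship with earlier proofs}
The proof in~\cite{CEG} rests on three constructions. Completed cohomology is patched together with its $\GL_n(F)$-action \cite[\S2]{CEG}. The smooth part of $\BS(r)$ is presented as a fibre of a compactly induced type, using work of Bushnell--Kutzko, Schneider--Zink and Dat \cite[\S3]{CEG}. Finally, a homomorphism from the Hecke algebra of the type to a deformation ring is built rigid analytically and shown to be bounded \cite[\S4]{CEG}.

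Scholze \cite[\S\S8--9]{Sch18} shortened the first construction by means of ultrafilters; see also~\cite{GN}. Pyvovarov~\cite{Pyv21} replaced the rigid analysis in the third by Kisin's universal $(\varphi,N)$-module, and extended the theorem to potentially semistable representations. These are the closest arguments that we know. Combining them still leaves one with a patched $\GL_n(F)$-representation, with types, and with the homomorphism. Our proof needs none of the three. Lemma~\ref{lem:limit} and the bound in Proposition~\ref{prop:Ck} replace the first, Proposition~\ref{prop:P} replaces the second, and finitely many traces replace the third.

Several ingredients are borrowed. The strategy of applying patching to this problem is that of~\cite{CEG}, the use of ultrafilters in patching is Scholze's, and the use of Kisin's module in this context is Pyvovarov's. The trace elements of the Bernstein centre appear in work of Chenevier \cite[Proposition 3.11]{Che} and Scholze~\cite{Sch13}. Patching near an automorphic point by using its smoothness follows Allen~\cite{All}, who builds on an idea of Kisin. A compactness criterion of a different kind for invariant norms is given in~\cite{Pyv26}.

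The results that we quote for the main theorem are classical local-global compatibility, the existence of Taylor--Wiles systems, results of Kisin and Allen on local deformation rings, and basic facts about smooth representations. All of these are also inputs to~\cite{CEG}, and we state each where it is used. We refer to the construction of~\cite{CEG} only in order to compare its definition of an automorphic component with ours. We do not recover the candidate correspondence itself, or the computation of its locally algebraic vectors.

\subsection{Outline of the paper}
Section~\ref{sec:patching} produces the eigenforms. Section~\ref{sec:local} is local: it contains the lemma on norms and what we need from the Bernstein centre. In Section~\ref{sec:lg} we check that the eigenforms satisfy the hypotheses of that lemma, and in Section~\ref{sec:BS} we conclude.

\subsection{Notation}
We assume throughout that $p\nmid 2n$, and write $G=\GL_n(F)$. Our coefficient field $E\subset\Qpbar$ is a finite extension of $\Q_p$, with ring of integers $\cO$, uniformiser $\varpi$ and residue field~$\F$. We take $E$ sufficiently large; the proof of Theorem~\ref{thm:main} explains why this loses nothing.

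Normalisations are those of~\cite{CEG}. Thus $r_p(\pi)=\rec(\pi\otimes|\det|^{(1-n)/2})$, where $\rec$ is the local Langlands correspondence, transported by a fixed isomorphism $\Qpbar\cong\mathbb C$. The cyclotomic character $\varepsilon$ has Hodge--Tate weight $-1$. A de Rham representation $r:G_F\to\GL_n(E)$ has \emph{regular weight} $\xi$ if its weights for each $\kappa:F\hookrightarrow E$ are $\xi_{\kappa,i}+n-i$, with $\xi_{\kappa,1}\ge\dots\ge\xi_{\kappa,n}$. We then write $\pi_\alg(r)$ for the dual of the algebraic representation of highest weight~$\xi$, and $\pi_\sm(r)$ for the model over $E$ of $r_p^{-1}(\WD(r)^{\Fss})$. We call $r$ \emph{generic} if $\pi_\sm(r)$ has a Whittaker model. In this case
\[\BS(r)=\pi_\sm(r)\otimes_E\pi_\alg(r),\]
and this representation is irreducible~\cite{Pra}.

A continuous Banach representation $B$ of $G$ is \emph{unitary} if its topology is defined by an invariant norm. If $B^\circ$ is the unit ball, then $B$ is \emph{admissible} when $(B^\circ/\varpi)^J$ is finite-dimensional for every open subgroup~$J$. It suffices to check this for one open pro-$p$ subgroup, since an $\F$-representation of a finite $p$-group with finite-dimensional invariants is finite-dimensional.

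\section{Patching in a fixed weight and level}\label{sec:patching}

In this section we recall the global input and define automorphic components. We then show, in Proposition~\ref{prop:approx}, that each point of such a component is automorphic modulo every power of~$\varpi$.

\subsection{Unitary groups}\label{subsec:unitary}
Let $L$ be an imaginary CM field with maximal totally real subfield $L^+$, such that $L/L^+$ is unramified at all finite places and split at all places above~$p$. Let $H/L^+$ be a unitary group in $n$ variables for $L/L^+$ which is compact at infinity and quasi-split at all finite places. For each split place $v$ we choose a place $\tv\mid v$ of $L$ and identify $H(L_v^+)$ with $\GL_n(L_\tv)$, as in \cite[\S6]{Tho12}.

For $v\mid p$, fix a dominant weight $\xi_v$ and a $\GL_n(\cO_{L_\tv})$-stable lattice $\Xi_v$ in the algebraic $E$-representation of highest weight $\xi_v$. Put $\Xi=\bigotimes_{v\mid p}\Xi_v$. If $A$ is an $\cO$-module and $U$ is a compact open subgroup of $H(\A^\infty_{L^+})$ whose image at $p$ preserves~$\Xi$, let
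\[S(U,A)=\{f:H(L^+)\backslash H(\A^\infty_{L^+})\to\Xi\otimes_\cO A\ :\ f(xu)=u_p^{-1}f(x)\text{ for }u\in U\}.\]
The union of the spaces $S(U,\Qpbar)$ is a semisimple admissible representation of $H(\A_{L^+}^\infty)$ under $(gf)(x)=g_pf(xg)$. By an \emph{automorphic representation} we mean an irreducible subrepresentation $\Pi$ of it.

\begin{thm}[{\cite[Corollaire 5.3]{Lab}, \cite{Sha,Car12,Car14}}]\label{thm:lgc}
To $\Pi$ is attached a semisimple representation $\rho_\Pi:G_L\to\GL_n(\Qpbar)$. Suppose that $\rho_\Pi$ is irreducible. Then $\rho_\Pi|_{G_{L_\tv}}$ is de Rham of weight $\xi_v$ for $v\mid p$. For every split place~$v$, including those above~$p$, the representation $\Pi_v$ is generic and $\WD(\rho_\Pi|_{G_{L_\tv}})^{\Fss}\cong r_p(\Pi_v)$.
\end{thm}

Let $r:G_F\to\GL_n(\cO)$ be potentially crystalline of regular weight, with reduction $\rbar$. Write $\Rcr$ for Kisin's ring of potentially crystalline lifts of $\rbar$ having the weight and inertial type of~$r$ \cite[Corollary 2.7.7]{Kis}.

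\begin{defn}\label{def:aut}
We say that $r$ \emph{lies on an automorphic component} if there are $L$, $H$, $\Xi$ as above, a place $\p\mid p$ of $L^+$ with $L_{\tilde\p}=F$, and an automorphic representation $\Pi_0$, such that the following hold after enlarging~$E$.
\begin{enumerate}
\item At each inert place, $\Pi_0$ has a nonzero vector fixed by a hyperspecial subgroup.
\item We have $\zeta_p\notin L$, and $\rho_{\Pi_0}$ has a model $\rho_0:G_L\to\GL_n(\cO)$ with reduction $\rhobar$ such that $\rhobar(G_{L(\zeta_p)})$ is adequate \cite[Definition 2.3]{Tho12}. In particular $\rhobar$ is absolutely irreducible.
\item The restriction $r_0=\rho_0|_{G_F}$ lifts $\rbar$, and $r_0$ and $r$ lie on a common irreducible component of $\Spec(\Rcr\otimes_\cO\Qpbar)$.
\end{enumerate}
We use the same phrase for a representation over $E$ or $\Qpbar$ having such an integral model.
\end{defn}

Proposition~\ref{prop:compare} shows that the hypothesis of \cite[Theorem 5.3]{CEG} implies this one. For the rest of this section we fix data as in the definition.

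\subsection{Taylor--Wiles systems}\label{subsec:TW}
Choose a finite set $T$ of split places, containing those above~$p$, and a level $U=\prod U_v$ which is hyperspecial outside $T$ and satisfies $\Pi_0^U\ne0$. We take $J:=U_\p$ to be a torsion-free pro-$p$ subgroup of $\GL_n(\cO_F)$. The finite groups $H(L^+)\cap xUx^{-1}$ are then trivial, so $S(U',A)=S(U',\cO)\otimes_\cO A$ for every open subgroup $U'\subset U$.

By~\cite{BC}, $\rho_0$ extends to a homomorphism from $G_{L^+}$ to the group $\mathcal G_n(\cO)$ of~\cite{CHT}, with multiplier $\varepsilon^{1-n}\delta_{L/L^+}^n$. Deformations of $\rhobar$ are taken in $\mathcal G_n$, with this multiplier. For $v\in T$, let $R_v^\square$ be the universal lifting ring of $\rhobar|_{G_{L_\tv}}$. The following is the standard package of auxiliary levels.

\begin{thm}[\cite{CHT,Tho12,Tho17}]\label{thm:TW}
There are integers $d\ge1$, $b\ge0$ and $q=b+[L^+:\Q]n(n-1)/2$ such that for each $N\ge1$ there exist
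\begin{itemize}
\item a set $Q_N$ of $q$ split places outside $T$, and a level $U_N\subset U$ equal to $U$ away from $Q_N$;
\item a group $\Delta_N$ of diamond operators at $Q_N$, which is a product of $q$ cyclic $p$-groups of order at least $p^N$;
\item a Hecke operator $e_N$ away from $T$, which commutes with $\Delta_N$ and is idempotent on $S(U_N,\cO)$;
\item a deformation ring $R_N$ of $\rhobar$, acting on $e_NS(U_N,\cO)$ through Hecke operators away from $T\cup Q_N$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item The module $M_N=\Hom_\cO(e_NS(U_N,\cO),\cO)$ is free of rank $d$ over $\cO[\Delta_N]$, and $\Delta_N$ acts on it through $R_N^\times$.
\item If $e_N\Pi^{U_N}\neq0$, then $\rho_\Pi$ defines a point of $R_N$, through which $R_N$ acts on $e_N\Pi^{U_N}$. Moreover $e_N\Pi_0^{U_N}\ne0$.
\item The $T$-framed version $R_N^\square$ of $R_N$ is a quotient of $(\widehat\bigotimes_{v\in T}R_v^\square)[[x_1,\dots,x_b]]$.
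\end{enumerate}
\end{thm}

Here $R_N$ classifies deformations unramified outside $T\cup Q_N$, with no condition at $T$ and Thorne's condition at~$Q_N$. Part (3) is \cite[Proposition 4.4]{Tho12}, as corrected in \cite[\S7]{Tho17}. The operator $e_N$ is the idempotent for the summand obtained by localising at $\rhobar$ and applying Thorne's projection operators. It lies in a commutative Hecke algebra finite over~$\cO$, so it is a polynomial in Hecke operators. Parts (1) and (2) are \cite[Lemma 3.3.1, Proposition 3.4.4]{CHT} together with \cite[Propositions 5.9, 5.12]{Tho12}, and $d$ is the rank of the localisation of $S(U,\cO)$ at~$\rhobar$. These results are assembled in the proof of \cite[Theorem 6.8]{Tho12}; for ramification at $p$, see \cite[\S5.5]{EG} and \cite[\S\S2--3]{All}.

\subsection{Local deformation rings}\label{subsec:localrings}
For $v\in T$ prime to $p$, put $R_v=R_v^\square$. Now let $v\mid p$. The irreducible smooth representations with a nonzero $U_v$-fixed vector lie in finitely many Bernstein components, so they give rise to finitely many inertial types. Let $R_v$ be the reduced $\cO$-flat quotient of $R_v^\square$ whose $\Qpbar$-points are the potentially semistable lifts of weight $\xi_v$ having one of these inertial types \cite[Theorem 2.7.6]{Kis}. Then $\Spec R_v[1/p]$ is the disjoint union of the spaces for the individual types, and $\Spec \Rcr[1/p]$ is a closed subset of $\Spec R_\p[1/p]$.

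\begin{thm}\label{thm:smooth}
Let $v\in T$, and let $x:R_v\to\cO$ correspond to a lift $r_x$ with $\WD(r_x)^{\Fss}\cong r_p(\pi)$ for a generic~$\pi$. The tangent space of $R_v[1/p]$ at $x$ has dimension $n^2$ if $v\nmid p$, and $n^2+[L_v^+:\Q_p]n(n-1)/2$ if $v\mid p$.
\end{thm}

For $v\nmid p$ this is \cite[Lemma 1.3.2]{BLGGT}. For $v\mid p$, the smoothness of $x$ is \cite[Theorem D and \S1.1]{All}, and the dimension is given by \cite[Theorem 3.3.4]{Kis}.

\subsection{Patching}
Put $m=n^2\#T$ and $h=m+q$, and set
\[R_\infty=\Bigl(\widehat{\bigotimes}_{v\in T}R_v\Bigr)[[x_1,\dots,x_b]].\]
Let $y_0:R_\infty\to\cO$ be given by the lifts $\rho_0|_{G_{L_\tv}}$ and by $x_i\mapsto0$. Define $y:R_\infty\to\cO$ in the same way, but with $r$ in place of $r_0$ at~$\p$.

For each $N$, choose a lifting which represents the universal deformation over $R_N$ and specialises to $\rho_0$. This identifies $R_N^\square$ with $R_N[[s_1,\dots,s_m]]$, where the $s_i$ are coordinates on the framings. This ring acts on $M_N^\square:=M_N[[s_1,\dots,s_m]]$. Fix a surjection as in Theorem~\ref{thm:TW}(3). After subtracting constants, we may assume that the images of the $x_i$ vanish at the point $(\rho_0,s=0)$.

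Given $0\neq f\in e_N\Pi^{U_N}$ and $\zeta\in(\varpi\cO)^m$, substituting $s=\zeta$ and pairing with $f$ defines a functional $\ell_{f,\zeta}:M_N^\square\to\Qpbar$.

\begin{lem}\label{lem:classical}
The intersection of the kernels of the $\ell_{f,\zeta}$ is zero. Each $\ell_{f,\zeta}$ is an eigenvector for $R_v^\square$, with eigenvalue the point given by a conjugate of $\rho_\Pi|_{G_{L_\tv}}$. Consequently $M_N^\square$ is an $R_\infty$-module.
\end{lem}
\begin{proof}
The forms $f$ span $e_NS(U_N,\Qpbar)$, and a nonzero power series is nonzero at some~$\zeta$. This proves the first claim, and the second is Theorem~\ref{thm:TW}(2). Since $\Pi_v^{U_v}\neq0$, Theorem~\ref{thm:lgc} shows that these points factor through $R_v$. Thus the kernel of $R_v^\square\to R_v$ kills $M_N^\square$.
\end{proof}

\begin{prop}\label{prop:approx}
For every $k\ge1$ there exist $N$ and an $\cO$-linear surjection $\lambda:M_N^\square\to\cO/\varpi^k$ such that $\lambda(a\mu)=y(a)\lambda(\mu)$ for all $a\in R_\infty$ and $\mu\in M_N^\square$.
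\end{prop}
\begin{proof}
Let $S_\infty=\cO[[s_1,\dots,s_h]]$, with maximal ideal $\gn$. Let $1+s_{m+1},\dots,1+s_h$ act on $M_N^\square$ through generators of the cyclic factors of $\Delta_N$. By Theorem~\ref{thm:TW}, each element of $S_\infty$ acts as some element of $R_\infty$, and $M_N^\square$ is free of rank $d$ over the quotient of $S_\infty$ by an ideal contained in~$\gn^N$. A choice of basis gives homomorphisms
\[\theta_{N,j}:R_\infty\to\Mat_d(S_\infty/\gn^j)\qquad(j\le N).\]
Each kills the $l$-th power of the maximal ideal of $R_\infty$, where $l$ is the length of $(S_\infty/\gn^j)^d$. So for fixed $j$ there are only finitely many possibilities for $\theta_{N,j}$. After passing to a subsequence of the $N$, we obtain a continuous homomorphism $\theta:R_\infty\to\Mat_d(S_\infty)$ which reduces to $\theta_{N,j}$ whenever $N$ is large in terms of~$j$. Its image $\T$ is compact and contains the scalars modulo every~$\gn^j$. Hence $\T$ contains $S_\infty$, and is a finite torsion-free $S_\infty$-algebra.

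We claim that $y_0$ factors through $\T$. By Theorem~\ref{thm:TW}(2), the point $\rho_0$ of $R_N$ has an eigenvector in $e_NS(U_N,\cO)$, which we may take to be nonzero modulo~$\varpi$. Setting $s=0$ and pairing with it gives a surjection $M_N^\square\to\cO$ on which $R_\infty$ acts through~$y_0$. This surjection maps $\gn^jM_N^\square$ into $\varpi^j\cO$. So if $\theta(a)=0$, then $y_0(a)\in\varpi^j\cO$ for every $j$, which proves the claim.

Next we show that $y$ factors through $\T$. Let $I=\ker y_0$, and let $\mathfrak P$ be its image in~$\T$. The prime $\mathfrak P\cap S_\infty$ has quotient $\cO$, so has height~$h$. A minimal prime $\mathfrak q\subset\mathfrak P$ consists of zero divisors, so $\mathfrak q\cap S_\infty=0$. Going down for $S_\infty\subset\T/\mathfrak q$ now gives $\dim\T_{\mathfrak P}\ge h$. On the other hand, $I/I^2$ is the direct sum of $\cO^b$ and the corresponding modules for the~$R_v$. By Theorems~\ref{thm:lgc} and~\ref{thm:smooth}, the local ring $(R_\infty)_I$ therefore has embedding dimension
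\[b+n^2\#T+[L^+:\Q]n(n-1)/2=h.\]
Since its quotient $\T_{\mathfrak P}$ has dimension at least $h$, it is regular of dimension $h$, hence a domain, and hence equal to $\T_{\mathfrak P}$. It follows that $\ker\theta$ is contained in every prime of $R_\infty$ contained in~$I$.

Let $\mathfrak c\subset R_\p$ be the prime defining an irreducible component of $\Spec\Rcr[1/p]$ through $r_0$ and~$r$. Consider the map $R_\infty\to R_\p/\mathfrak c$ which is the projection on $R_\p$ and is $y_0$ on the other factors and on the~$x_i$. Both $y_0$ and $y$ factor through it. Its kernel is thus a prime contained in $I$ and in $\ker y$, so $\ker\theta\subset\ker y$.

Finally, $M=S_\infty^d$ is a finite faithful $\T$-module, so $M\otimes_{\T,y}E\neq0$. There is therefore a surjection $M\to\cO$ on which $R_\infty$ acts through~$y$. Its reduction modulo $\varpi^k$ factors through $M/\gn^kM$, which for large $N$ is isomorphic to $M_N^\square/\gn^kM_N^\square$ as an $R_\infty$-module.
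\end{proof}

\section{Norms and the Bernstein centre}\label{sec:local}

This section is purely local. In it, $J$ denotes any open pro-$p$ subgroup of~$G$.

\subsection{Limits of norms}
The following lemma turns torsion representations into a Banach representation. It requires no compatibility between the $C_k$ for different~$k$.

\begin{lem}\label{lem:limit}
Let $Y$ be a finitely generated $\cO[G]$-module such that each $Y/\varpi^kY$ is smooth, and let $d$ be an integer. Suppose that for every $k\ge1$ there is a surjection of $\cO[G]$-modules $\phi_k:Y\to C_k$ with
\[\varpi^kC_k=0,\qquad \varpi^{k-1}C_k\ne0,\qquad \dim_\F C_k[\varpi]^J\le d.\]
Then $Y[1/p]$ has a nonzero $G$-equivariant map to an admissible unitary Banach representation.
\end{lem}
\begin{proof}
For $u\in Y$ put
\[\nu_k(u)=k-\min\{j\ge0:\varpi^j\phi_k(u)=0\}\in\{0,\dots,k\}.\]
This function is $G$-invariant, and for $c\in\cO$ it satisfies
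\[\nu_k(u+u')\ge\min(\nu_k(u),\nu_k(u')),\qquad \nu_k(cu)=\min(k,\val(c)+\nu_k(u)),\]
where $\val(\varpi)=1$. Let $\nu(u)\in\Z_{\ge0}\cup\{\infty\}$ be the limit of $\nu_k(u)$ along a fixed nonprincipal ultrafilter on the positive integers. Then $\nu$ is $G$-invariant and ultrametric, and $\nu(cu)=\val(c)+\nu(u)$. So $\nu$ extends to $Y[1/p]$, where $|\varpi|^\nu$ is an invariant seminorm. Fix a finite set of generators of~$Y$. For each $k$ one of them has $\nu_k=0$, so one of them has $\nu=0$. The seminorm is therefore nonzero.

Let $B$ be the separated completion, and let $\Lambda\subset Y[1/p]$ be the set where $\nu\ge0$. Then $B^\circ/\varpi^j=\Lambda/\varpi^j\Lambda$. If $u\in Y$ and $\varpi^{-a}u\in\Lambda$, then the class of $\varpi^{-a}u$ in this quotient is fixed by the stabiliser of $u$ in $Y/\varpi^{a+j}Y$, which is open. So $B$ is a continuous unitary representation.

It remains to show that $\dim_\F(\Lambda/\varpi\Lambda)^J\le d$. If not, there are $u_0,\dots,u_d\in Y$ and $a\ge0$ such that the $\varpi^{-a}u_i$ define linearly independent $J$-fixed classes. This means that
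\[\nu\Bigl(\sum_i c_iu_i\Bigr)=a\quad\text{and}\quad\nu\bigl((g-1)u_i\bigr)>a\]
for all nonzero tuples $(c_i)$ of Teichm\"uller representatives, all $g\in J$ and all~$i$. Let $J'\subset J$ be an open subgroup fixing each $u_i$ modulo $\varpi^{a+1}Y$. If $g$ is restricted to representatives of $J/J'$, there are only finitely many conditions, so they all hold with $\nu_k$ in place of $\nu$ for some $k>a$. As $\nu_k>a$ on $\varpi^{a+1}Y$, they then hold for every $g\in J$. But now the $d+1$ elements $\varpi^{k-a-1}\phi_k(u_i)$ lie in $C_k[\varpi]^J$ and are linearly independent, which is a contradiction.
\end{proof}

\subsection{Traces in the Bernstein centre}\label{subsec:centre}
Let $\fZ$ be the centre of the category of smooth $\Qpbar$-representations of~$G$. We use the following facts from \cite[\S\S2--3]{Ber}.
\begin{itemize}
\item The cuspidal supports form a disjoint union of affine varieties, and $\fZ$ is its ring of regular functions. It acts on an irreducible representation by evaluation at the cuspidal support.
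\item A finitely generated smooth representation is supported on finitely many components, and its invariants under any compact open subgroup form a finite $\fZ$-module.
\item A finitely generated admissible representation has finite length.
\end{itemize}

For $w\in W_F$, consider the function
\[\{\pi_1,\dots,\pi_t\}\longmapsto |w|^{(1-n)/2}\sum_i\tr(w\mid\rec(\pi_i))\]
on cuspidal supports. Twisting $\pi_i$ by an unramified character $\chi_i\circ\det$ multiplies the $i$-th term by $\chi_i(\Art_F^{-1}w)$, so this function is regular. It defines an element $z_w\in\fZ$, which acts on each irreducible $\pi$ by $\tr(w\mid r_p(\pi))$.

\begin{lem}\label{lem:unique}
If $\pi$ is generic and $r_p(\pi)$ has zero monodromy, then $\pi$ is the only irreducible representation with its cuspidal support.
\end{lem}
\begin{proof}
A generic representation is the full parabolic induction of the essentially square-integrable representations attached to its segments \cite[Theorem 9.7]{Zel}. Zero monodromy means that every segment has length one, so $\pi=\pi_1\times\dots\times\pi_t$ with the $\pi_i$ cuspidal. Any irreducible representation with the same support is a subquotient of this induction \cite[Theorem 2.9]{BZ}.
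\end{proof}

We write $E[G/J]$ for the space of finitely supported functions on $G/J$.

\begin{prop}\label{prop:P}
Let $r$ be generic and potentially crystalline of regular weight, and put $a_w=\tr(w\mid\WD(r))$. There is a finite set $\Sigma\subset W_F$ such that, for $E$ sufficiently large, the $z_w$ with $w\in\Sigma$ preserve $E[G/J]$, and
\[P=E[G/J]\Big/\sum_{w\in\Sigma}(z_w-a_w)E[G/J]\]
has a finite filtration whose graded pieces are all isomorphic to $\pi_\sm(r)$.
\end{prop}
\begin{proof}
The image $\fZ_J$ of $\fZ$ in $\End_G(\Qpbar[G/J])$ is a finitely generated $\Qpbar$-algebra. Its ideal $\mathfrak b$ generated by all the $z_w-a_w$ is thus generated by those with $w$ in a finite set~$\Sigma$. Each $z_w$ is determined by its value on the coset $J$, which is a finite sum of cosets. So for $E$ large the $z_w$ with $w\in\Sigma$ preserve $E[G/J]$.

A semisimple representation of $W_F$ is determined by its traces. The only cuspidal support at which all the $z_w-a_w$ vanish is therefore that of $\pi_\sm(r)$, and $\fZ_J/\mathfrak b$ is finite-dimensional by the Nullstellensatz. It follows that $P\otimes_E\Qpbar$ is admissible. Being finitely generated, it has finite length, and by Lemma~\ref{lem:unique} each constituent is $\pi_\sm(r)\otimes_E\Qpbar$. Since $\pi_\sm(r)$ is finitely generated, $\Hom_G(\pi_\sm(r),-)$ commutes with extension of scalars. Hence every nonzero quotient of $P$ contains $\pi_\sm(r)$, and we obtain the filtration by induction on the length.
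\end{proof}

\section{Local-global compatibility modulo $\varpi^k$}\label{sec:lg}

We return to the setting of Section~\ref{sec:patching}, so that $J=U_\p$, and we assume that $r$ is generic. Our aim is to obtain from Proposition~\ref{prop:approx} the modules $C_k$ required by Lemma~\ref{lem:limit}. We begin with the Galois counterparts of the~$z_w$.

\begin{lem}\label{lem:trace}
For each $w\in W_F$ there is an element $t_w\in R_\p[1/p]$ whose value at every $\Qpbar$-point $x$ is $\tr(w\mid\WD(r_x))$.
\end{lem}
\begin{proof}
Only finitely many inertial types occur, so all the $r_x$ become semistable over one finite Galois extension $F'/F$. Let $F_0'\subset E$ be the maximal unramified extension of $\Q_p$ in~$F'$. By \cite[Theorem 2.5.5, Proposition 2.7.2]{Kis}, there is a projective $F_0'\otimes_{\Q_p}R_\p[1/p]$-module $D$ of rank~$n$, with a semilinear automorphism $\varphi$ and a commuting semilinear action of $\Gal(F'/F)$, which specialises to $D_{\mathrm{st},F'}(r_x)$ at each~$x$. (One passes to Kisin's conventions by dualising and twisting by a power of~$\varepsilon$.)

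If $w$ induces the $i$-th power of the absolute arithmetic Frobenius on $\overline{\F}_p$, then $w\varphi^{-i}$ is a linear automorphism of~$D$. By definition it induces the action of $w$ on each $\WD(r_x)$. We take $t_w$ to be the image of its trace under $F_0'\otimes_{\Q_p}R_\p[1/p]\to R_\p[1/p]$.
\end{proof}

As $r$ and $r_0$ have the same weight, $V^\circ=\Hom_\cO(\Xi_\p,\cO)$ is a lattice in $V=\pi_\alg(r)$. Put
\[X=\cO[G]\otimes_{\cO[J]}V^\circ.\]
The map $g\otimes v\mapsto gJ\otimes gv$ identifies $X[1/p]$ with $E[G/J]\otimes_EV$. Take $\Sigma$ as in Proposition~\ref{prop:P}, and for $w\in\Sigma$ let $z_w$ act through the first factor. Since $X$ is finitely generated, we can choose $c\ge0$ such that $p^cz_w$ preserves $X$ and $p^ct_w\in R_\p$ for all $w\in\Sigma$. Then $p^ca_w=y(p^ct_w)\in\cO$, and we set
\[Y=X\Big/\sum_{w\in\Sigma}p^c(z_w-a_w)X.\]
This is a finitely generated $\cO[G]$-module, each $Y/\varpi^kY$ is smooth, and $Y[1/p]=P\otimes_EV$.

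For an $\cO$-module $A$, let $\cC_N(A)$ be the space of all functions
\[\phi:H(L^+)\backslash H(\A_{L^+}^\infty)\to\Bigl(\bigotimes_{v\mid p,\ v\ne\p}\Xi_v\Bigr)\otimes_\cO A\]
such that $\phi(xu)=u_p^{-1}\phi(x)$ for $u$ in the prime-to-$\p$ part of~$U_N$. The group $G=H(L_\p^+)$ acts on this space by right translation. The operators $e_N$ and $\Delta_N$ also act, and commute with~$G$. Pairing a form with the vectors of $V^\circ$ and applying Frobenius reciprocity gives
\begin{equation}\tag{$*$}\label{eq:frob}
S(U_N,A)=\Hom_J(V^\circ,\cC_N(A))=\Hom_G(X,\cC_N(A)).
\end{equation}
So $p^cz_w$ acts on $S(U_N,A)$ by precomposition, functorially in $A$ and commuting with~$e_N$. It therefore acts on $M_N$ by duality, and on $M_N^\square$ coefficient by coefficient.

\begin{lem}\label{lem:lg}
For $w\in\Sigma$, the operators $p^cz_w$ and $p^ct_w$ agree on $M_N^\square$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:classical} it is enough to compare them on each $\ell_{f,\zeta}$, where $f\in e_N\Pi^{U_N}$. Under \eqref{eq:frob} and the tensor-Hom adjunction for $V$, the form $f$ corresponds to the map $\Qpbar[G/J]\to\Pi$ given by $gJ\mapsto gf$. This map commutes with $z_w$, so $z_w$ acts on $f$ by $\tr(w\mid r_p(\Pi_\p))$. By Lemmas~\ref{lem:classical} and~\ref{lem:trace}, $t_w$ acts on $\ell_{f,\zeta}$ by $\tr(w\mid\WD(\rho_\Pi|_{G_F}))$. These scalars are equal by Theorem~\ref{thm:lgc}.
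\end{proof}

\begin{prop}\label{prop:Ck}
The module $Y$ satisfies the hypotheses of Lemma~\ref{lem:limit}, with $d$ as in Theorem~\ref{thm:TW}.
\end{prop}
\begin{proof}
Given $k$, take $N$ and $\lambda$ as in Proposition~\ref{prop:approx}, and let
\[f_k=\lambda|_{M_N}\in\Hom_\cO(M_N,\cO/\varpi^k)=e_NS(U_N,\cO/\varpi^k).\]
As $M_N$ generates $M_N^\square$ over $R_\infty$, this functional is surjective, so $\varpi^{k-1}f_k\neq0$. By Lemma~\ref{lem:lg}, $p^cz_w$ acts on $f_k$ by $y(p^ct_w)=p^ca_w$ for $w\in\Sigma$. The map $X\to\cC_N(\cO/\varpi^k)$ corresponding to $f_k$ therefore factors through~$Y$. Let $C_k$ be its image. It is killed by $\varpi^k$ and not by $\varpi^{k-1}$.

Since $\Delta_N$ acts on $M_N^\square$ through $R_\infty$, it acts on $f_k$ by a character $\psi:\Delta_N\to(\cO/\varpi^k)^\times$. So on the whole of $C_k$ the group $\Delta_N$ acts by $\psi$, and $e_N$ acts as the identity. Now $\Delta_N$ is a $p$-group, so $\psi\equiv1\pmod\varpi$, and $\Delta_N$ acts trivially on $C_k[\varpi]$. Identifying the $\varpi$-torsion of $\cO/\varpi^k$ with~$\F$, we obtain from \eqref{eq:frob} and Theorem~\ref{thm:TW}(1) an inclusion
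\[\Hom_J(V^\circ,C_k[\varpi])\subset\bigl(e_NS(U_N,\F)\bigr)^{\Delta_N}=\Hom_{\cO[\Delta_N]}(M_N,\F)\cong\F^d.\]
Finally, $J$ is pro-$p$, so $V^\circ$ has the trivial representation $\F$ as a quotient. Hence $C_k[\varpi]^J$ embeds in the left-hand side, and has dimension at most~$d$.
\end{proof}

\section{The Breuil--Schneider conjecture}\label{sec:BS}

We now prove the main theorem, compare its hypothesis with that of~\cite{CEG}, and deduce the unconditional cases.

\begin{thm}\label{thm:main}
Let $r:G_F\to\GL_n(E)$ be generic and potentially crystalline of regular weight, with $p\nmid2n$. If $r$ lies on an automorphic component, then $\BS(r)$ has a nonzero admissible unitary Banach completion.
\end{thm}
\begin{proof}
It suffices to find a nonzero $G$-equivariant map from $\BS(r)$ to an admissible unitary representation~$B$. Such a map is injective, because $\BS(r)$ is irreducible. The closure of its image is admissible, because the reduction of its unit ball embeds in $B^\circ/\varpi$. To find such a map we may replace $E$ by a finite extension, since $B$ remains admissible and unitary on restricting scalars. So, having fixed $\Pi_0$ and $U$, we choose $E$ large enough for all the preceding sections.

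Proposition~\ref{prop:Ck} and Lemma~\ref{lem:limit} give a nonzero map $P\otimes_EV=Y[1/p]\to B$. By Proposition~\ref{prop:P}, its source has a finite increasing filtration with graded pieces $\pi_\sm(r)\otimes_EV=\BS(r)$. On the first step where it does not vanish, the map induces a nonzero map $\BS(r)\to B$.
\end{proof}

\subsection{The two definitions of an automorphic component}
The introduction to~\cite{CEG} describes automorphic components much as we have, but the formal definition in \cite[Remark 4.20]{CEG} is in terms of a support. We recall it. One fixes a unitary group as in~\S\ref{subsec:unitary} and a globalisation $\rhobar$ of $\rbar$, with $\zeta_p\notin L$ and $\rhobar(G_{L(\zeta_p)})$ adequate. One then takes a space $S$ of automorphic forms localised at $\rhobar$, of hyperspecial level at the inert places, and with the weight and inertial type of $r$ at~$\p$.

Patching the duals of the corresponding spaces of auxiliary level gives a module $M$, there called $M_\infty(\sigma^\circ)$, over an $\Rcr$-algebra. Let $\T$ be the image of that algebra in $\End(M)$. As in any Taylor--Wiles construction, $\T$ contains a ring $S_\infty=\cO[[s_1,\dots,s_h]]$ over which $M$ is finite free, and $M/(s_1,\dots,s_h)M$ is the dual of~$S$. These properties are inherited from the finite levels. The condition of~\cite{CEG} is that $r$ lie in the image of $\Spec\T[1/p]\to\Spec\Rcr[1/p]$.

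\begin{prop}\label{prop:compare}
If $r:G_F\to\GL_n(\cO)$ satisfies this condition, then it lies on an automorphic component in the sense of Definition~\ref{def:aut}.
\end{prop}
\begin{proof}
The argument is well known; compare \cite[\S8]{Pyv21}. Let $\mathfrak q$ be a minimal prime of $\T$ contained in a prime above~$r$. Since $\T$ is finite and torsion-free over $S_\infty$, the map $S_\infty\to\T/\mathfrak q$ is finite and injective. So there is a prime $\mathfrak P\supset\mathfrak q$ lying over $(s_1,\dots,s_h)$. It does not contain $p$, and it is in the support of $M/(s_1,\dots,s_h)M$ because $M$ is faithful. It therefore comes from an automorphic representation $\Pi_0$ contributing to~$S$, and $\Pi_0$ satisfies conditions (1) and (2) of Definition~\ref{def:aut}.

The image of the irreducible space $\Spec(\T/\mathfrak q)[1/p]$ contains both $r$ and $\rho_{\Pi_0}|_{G_F}$. So these lie on one irreducible component of $\Spec\Rcr[1/p]$. This component is regular \cite[Theorem 3.3.8]{Kis} and has the rational point $r$, so it is geometrically irreducible. This gives condition~(3).
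\end{proof}

The remaining deduction follows \cite[Corollaries 5.4, 5.5]{CEG}. Potential diagonalisability is defined in \cite[\S1.4]{BLGGT}.

\begin{cor}\label{cor:cases}
Let $p>2$, and let $r:G_F\to\GL_n(E)$ be generic and de Rham of regular weight. Then $\BS(r)$ has a nonzero admissible unitary Banach completion if one of the following holds:
\begin{enumerate}
\item $p\nmid n$ and $r$ is potentially diagonalisable;
\item $n=2$ and $r$ is potentially Barsotti--Tate;
\item $n\neq p$, $F/\Q_p$ is unramified, and $r$ is crystalline, with the Hodge--Tate weights for each embedding lying in an interval of length $p-1$.
\end{enumerate}
\end{cor}
\begin{proof}
In case (3), regularity gives $n\le p$, so $p\nmid n$. Cases (2) and (3) then reduce to case~(1), by \cite[Lemma 4.4.1]{GK} and by the main theorem of~\cite{GL} respectively.

In case (1), choose a lattice in $r$. Then $\rbar$ has a potentially diagonalisable lift of regular weight, namely~$r$. For such an $\rbar$, \cite[Lemma A.5, Corollary A.7]{EG} provides a CM field $L$ not containing $\zeta_p$ and a conjugate self-dual representation $\rhobar$ of $G_L$ with the following properties: it is unramified outside $p$; it has a potentially diagonalisable automorphic lift; the group $\rhobar(G_{L(\zeta_p)})$ is adequate; and each $v\mid p$ splits in $L$, with $L_\tv\cong F$ and $\rhobar|_{G_{L_\tv}}\cong\rbar$. After a solvable base change preserving these properties, we may assume that $L/L^+$ is unramified at all finite places and that $[L^+:\Q]$ is even, so that $H$ exists.

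By \cite[Theorem A.4.1]{BLGG}, such a $\rhobar$ has a conjugate self-dual automorphic lift, unramified outside $p$, on any prescribed potentially diagonalisable components of regular weight at the places $\tv\mid p$. We prescribe the component of $r$ at each of them. The lift descends to an automorphic representation $\Pi_0$ of $H$, unramified outside $p$, by \cite[Th\'eor\`eme 5.4]{Lab}. Thus $r$ satisfies Definition~\ref{def:aut}, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
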